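\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathbf{B}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Uniform regularity of eigenvalue-maximizing harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

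\begin{document}
\maketitle

\begin{abstract}
On a closed Riemannian manifold of dimension $m\geq3$, Vinokurov showed that the $k$-th normalized eigenvalue with density is maximized by a harmonic map $u$ into some sphere $\Sph^n$, with a singular set of dimension at most $m-7$. We prove a quantitative form of this theorem, for all maximizers and uniformly in $k$. Every maximizer is energy minimizing on every ball of radius $ck^{-1/m}$, and the order of this radius is optimal. For $m\leq6$, we obtain the sharp bound $|du|\leq Ck^{1/m}$. For $m\geq7$, the same bound holds in weak $L^7$, and the singular set is rectifiable with $(m-7)$-dimensional measure at most $Ck^{7/m}$. The dimension of the target satisfies $n\leq Ck^{8/9}$ for $m=3$, $n\leq Ck$ for $4\leq m\leq7$, and $n\leq Ck^{(m-2)/5}$ for $m\geq8$. Finally, the energy equidistributes on all scales larger than $k^{-1/m}$.
\end{abstract}

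\tableofcontents

\section{Introduction and main results}

\subsection{Maximizing harmonic maps in high dimensions}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\geq3$, and let $\Delta$ be its nonnegative Laplacian. For a nonzero density $0\leq\mu\in L^1(M)$, set
\[
 \lambda_k(\mu)=\inf_{F}\ \sup_{\phi\in F\setminus\{0\}}\frac{\int|d\phi|^2}{\int\phi^2\mu},
\]
where $F$ runs over the $(k+1)$-dimensional subspaces of $C^\infty(M)$. We are interested in the densities that realize
\[
 \V_k=\V_k(g)=\sup_{\mu}\ \lambda_k(\mu)\int_M\mu .
\]
The supremum is the same over smooth, bounded or integrable densities \cite[Proposition~2.9]{Vin25}. Weyl's law for the constant density and the bound of Grigor'yan, Netrusov and Yau \cite[Remark~5.10]{GNY04} give
\begin{equation}\label{eq:growth}
 ck^{2/m}\leq\V_k\leq Ck^{2/m}.
\end{equation}

Karpukhin and Stern \cite{KS24} proved that $\V_1$ is attained by the energy density of a smooth harmonic map into a sphere when $m\leq5$. Vinokurov \cite[Theorem~1.1]{Vin25} treated all $k$ and $m$. He found a weakly harmonic map $u\in H^1(M,\Sph^n)$, with $n<\infty$, such that
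\begin{equation}\label{eq:max}
 \lambda_k(|du|^2)=1,\qquad \int_M|du|^2=\V_k ,
\end{equation}
and showed that its singular set $\Sigma$ has Hausdorff dimension at most $m-7$. He later proved that every maximizing nonatomic measure is of this form up to a constant factor \cite{Vin26a,Vin26b}. See \cite{AS26} for a related regularity theorem, and \cite{CLV26} for the maximizers of $\V_2$ on round spheres.

These existence and regularity theorems concern one value of $k$ at a time. They do not bound $n$, $|du|$ or the measure of $\Sigma$ in terms of $k$, and they do not say on which scale $u$ is minimizing. The purpose of this paper is to supply such bounds.

\begin{definition}
A \emph{$k$-maximizer} is a weakly harmonic map $u\in H^1(M,\Sph^n)$ that satisfies \eqref{eq:max} and has linearly independent components. We write $\ind u$ and $\nul u$ for the index and the nullity of $\Delta-|du|^2$ on $H^1(M)$.
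\end{definition}

Linear independence is achieved by passing to a subsphere. The components of $u$ solve $\Delta\phi=|du|^2\phi$, so $n+1\leq\nul u$. A harmonic map is called \emph{stable} in an open set $\Omega$ if $\int|du|^2\phi^2\leq\int|d\phi|^2$ for all $\phi\in C_0^\infty(\Omega)$.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$, depending only on $(M,g)$, such that the following holds for every $k\geq1$ and every $k$-maximizer $u\colon M\to\Sph^n$.
\begin{enumerate}
\item[(i)] The map $u$ is stable and energy minimizing in every ball of radius $ck^{-1/m}$, and $\ind u=k$.
\item[(ii)] If $3\leq m\leq6$, then $\sup_M|du|\leq Ck^{1/m}$.
\item[(iii)] If $m\geq7$, then $\Sigma$ is $(m-7)$-rectifiable. For every ball $B$ of radius $r\geq k^{-1/m}$ and every $\lambda>0$,
\[
 \mathcal H^{m-7}(\Sigma\cap B)\leq Ck^{7/m}r^m,\qquad
 \Vol\{x\in B:|du|>\lambda k^{1/m}\}\leq C\lambda^{-7}r^m .
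\]
\item[(iv)] The dimension of the target satisfies
\[
 n+1\leq\nul u\leq
 \begin{cases}
 Ck^{8/9},& m=3,\\
 Ck,& 4\leq m\leq7,\\
 Ck^{(m-2)/5},& m\geq8.
 \end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The radius in (i) has the optimal order: for large $k$, \emph{no} ball of radius $Ck^{-1/m}$ is stable (Remark~\ref{rem:unstable}). The power $k^{1/m}$ in the gradient bounds is optimal by \eqref{eq:growth}. The exponent $7$ is optimal as well. Indeed, one of the maximizers on $\Sph^m$ found in \cite[Theorem~1.8]{Vin25} is singular along an $(m-7)$-sphere and has $|du|\asymp\dist(\cdot,\Sigma)^{-1}$, so that $|du|\notin L^7$.
\end{remark}

Part (iv) is a higher-dimensional counterpart of the multiplicity bounds on surfaces that go back to Cheng \cite{Che76}. Part (iii) should be compared with Song's bound \cite{Son23} for the singular set of a minimal hypersurface in terms of its index. There, the index controls an average of the radius of stability. The lower bound at every point in (i) comes from maximality.

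\subsection{Gaps and distribution of energy}

Theorem~\ref{thm:main} rests on the size of the gap between consecutive suprema. We set $\V_0=0$.

\begin{theorem}\label{thm:gap}
For all $k\geq1$, one has $ck^{2/m-1}\leq\V_k-\V_{k-1}\leq Ck^{2/m-1}$.
\end{theorem}

For the conformal spectrum, Colbois and El Soufi \cite{CE03} obtained a lower bound on the gap by attaching a small sphere. That construction gains nothing here, since in dimension $m\geq3$ the mass of a bubble tends to zero with its radius.

The scale $k^{-1/m}$ is also the one above which all maximizers look alike.

\begin{theorem}\label{thm:equi}
There is a constant $a_m\in(0,\infty)$, depending only on $m$, with the following property. Let $u_i$ be $k_i$-maximizers with $k_i\to\infty$, and let $B_i\subset M$ be balls whose radii $R_i$ satisfy $R_ik_i^{1/m}\to\infty$. Then
\[
 \frac1{\Vol B_i}\int_{B_i}|du_i|^2=(a_m+o(1))\Big(\frac{k_i}{\Vol M}\Big)^{2/m}.
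\]
\end{theorem}

The case $B_i=M$ identifies the constant. It follows from a superadditivity argument of the type used for the volume spectrum in \cite{LMN18}. The point of the theorem is that it holds on every ball, down to the scale $k^{-1/m}$.

\subsection{Ideas of the proof}

By a theorem of Grigor'yan, Nadirashvili and Sire \cite{GNS16}, $\V_k$ is the largest integral of a potential of index at most $k$, even if the potential may change sign. This freedom permits two local operations. In a ball of radius $r$, one can add mass $cr^{m-2}$ while raising the index by at most one. Conversely, one can cut out an open set, and lower the index by the index of that set, at a cost equal to its capacity plus the mass near it.

The first operation gives the lower bound in Theorem~\ref{thm:gap}. The second then shows that a maximizer is stable on every set that is cheaper to cut out than the gap. We apply this principle twice. For small balls it gives (i). For a thin neighborhood of the whole singular set it gives a quantitative version of the ground state argument of \cite{Dev12} and \cite[Section~5.2]{Vin25}, and hence (iv).

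To pass from (i) to (iii), we use the method of Naber and Valtorta \cite{NV17}. Their estimates are stated for a fixed target, whereas we need constants independent of $n$, so we give the argument in full. Theorem~\ref{thm:equi} is proved by exchanging index between two cubes, in the spirit of the cut-and-paste arguments of \cite{ACO09}.

\subsection{Discussion and open questions}

We do not claim that the exponents in (iv) are optimal. In particular, we have not been able to prove a linear bound for $m\geq8$. Maps by spherical harmonics of a fixed degree have index $k$ and nullity of order $k^{1-1/m}$, which suggests the following.

\begin{question}
Does every $k$-maximizer satisfy $\nul u\leq Ck^{1-1/m}$?
\end{question}

We also do not know the value of $a_m$, or whether the order $k^{7/m}$ in (iii) is attained as $k\to\infty$.

\section{Preliminaries}

Constants $c,C$ depend only on $(M,g)$ unless stated otherwise, and $r_0\leq1$ is a fixed small radius. We write $B_r(x)$ for geodesic balls and $A^t$ for the open $t$-neighborhood of a set $A$. Throughout,
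\[
 h=k^{-1/m}.
\]

\subsection{Potentials and their index}

A \emph{potential} is an integrable function $V$ that is bounded from below. On Lipschitz functions we consider the form
\[
 Q_V(\phi)=\int|d\phi|^2-\int V\phi^2 .
\]
The index of a quadratic form is the largest dimension of a subspace on which it is negative definite. We write $\ind V=\ind Q_V$, and $\ind(V,\Omega)$ for the index of $Q_V$ on functions with compact support in an open set $\Omega$. By approximation, smooth test functions give the same indices. For $V\geq0$, the conditions $\ind V\leq k$ and $\lambda_k(V)\geq1$ are equivalent.

A form of finite index $j$ is nonnegative on a subspace of codimension $j$. Hence, for linear maps $T_i$,
\begin{equation}\label{eq:sub}
 Q\geq\sum_iQ_i\circ T_i\quad\Longrightarrow\quad\ind Q\leq\sum_i\ind Q_i .
\end{equation}

Let $\chi\colon M\to[0,1]$ be a $C^1$ function with bounded Laplacian, and set $V_\chi=\chi^2V-\chi\Delta\chi$. Integration by parts gives
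\begin{equation}\label{eq:cut}
 Q_V(\chi\phi)=\int\chi^2|d\phi|^2-\int V_\chi\phi^2\leq Q_{V_\chi}(\phi),
 \qquad \int V_\chi=\int\chi^2V-\int|d\chi|^2 .
\end{equation}
If $\chi$ vanishes on disjoint open sets $\Omega_1,\dots,\Omega_l$, then the functions $\chi\phi$ are $Q_V$-orthogonal to the functions supported in these sets. Therefore
\begin{equation}\label{eq:add}
 \ind Q_V(\chi\,\cdot)+\sum_i\ind(V,\Omega_i)\leq\ind V .
\end{equation}

The next lemma is due to \cite{GNS16} for bounded potentials. We include a short proof.

\begin{lemma}\label{lem:signed}
For every $k\geq0$, $\V_k=\sup\{\int V: V\text{ is a potential with }\ind V\leq k\}$.
\end{lemma}

\begin{proof}
For $k=0$, test with a constant. For $k\geq1$, the inequality $\leq$ follows by taking $V=\lambda_k(\mu)\mu$.

Conversely, let $\ind V\leq k$. Truncating $V$ from above does not increase its index, so we may assume that $|V|\leq N$ with $N>0$. For an integer $p\geq2$, let $w\geq0$ minimize
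\[
 J(w)=Q_V(w)+\frac Np\int w^{2p}
\]
on $H^1\cap L^{2p}$. Then $\Delta w=Vw-Nw^{2p-1}$. Testing with $(w-1)_+$ shows that $w\leq1$, so $\Delta w$ is bounded and $w\in C^1$. The potential $V_w=Nw^{2p}$ is bounded and nonnegative, and $\ind V_w\leq k$ by \eqref{eq:cut}. Thus
\[
 \V_k\geq\int V_w=-Q_V(w)\geq-J(w)\geq-J(1)=\int V-\frac Np\Vol M .
\]
Let $p\to\infty$.
\end{proof}

\subsection{Stable harmonic maps}

We regard all spheres as subspheres of the unit sphere $\Sph^\infty\subset\ell^2$, and use two facts about a stable harmonic map $u$ into $\Sph^\infty$.

\begin{enumerate}
\item[(H1)] The map $u$ is energy minimizing, hence stationary. It is smooth outside a closed set of Hausdorff dimension at most $m-7$, which is empty if $m\leq6$ \cite[Lemma~5.5, Theorem~5.14]{Vin25}.
\item[(H2)] There are $\epsilon_0,c>0$, independent of $n$, with the following property. If $u\colon B_r(x)\to\Sph^n$ is stable, $r\leq r_0$, and $r^{2-m}\int_{B_r(x)}|du|^2\leq\epsilon_0$, then $u$ is smooth in $B_{cr}(x)$ and $|du|\leq(cr)^{-1}$ there.
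\end{enumerate}
In (H2), smoothness is given by \cite[Lemmas~5.11 and 5.12]{Vin25}. The gradient bound is then Schoen's estimate \cite[Theorem~2.2]{Sch84}, in which the target enters only through an upper bound on its sectional curvature.

\subsection{Discrete Reifenberg theorem}

Euclidean balls are denoted by $\B_r(x)$. For a finite measure $\sigma$ on $\R^m$ and an integer $0\leq q<m$, set
\[
 \beta(x,s)^2=s^{-q-2}\inf_L\int_{\B_s(x)}\dist(y,L)^2\,d\sigma(y),
\]
where $L$ runs over affine $q$-planes. We use Mi\'skiewicz's version \cite[Theorem~1.1]{Mis18} of \cite[Theorem~3.4]{NV17}.

\begin{theorem}\label{thm:reif}
Let $1\leq q<m$, let $\B_{s_i}(x_i)\subset\B_2(0)$ be disjoint balls, and let $\sigma=\sum s_i^q\delta_{x_i}$. Suppose that
\[
 \int_{\B_r(x)}\int_0^r\beta(y,s)^2\,\frac{ds}s\,d\sigma(y)\leq Jr^q
\]
for every ball $\B_r(x)\subset\B_2(0)$. Then $\sigma(\B_1(0))\leq C(m)\max\{1,J^{1/2}\}$.
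\end{theorem}

\section{Surgery on potentials}

\subsection{Adding one negative direction}

\begin{lemma}\label{lem:insert}
For every ball $B=B_r(x)$ with $r\leq r_0$, there is a bounded function $W$, vanishing outside $B$, such that $\int W\geq c_0r^{m-2}$ and
\[
 \ind(V+W)\leq\ind V+1
\]
for every potential $V$ that vanishes in $B$. The constant $c_0>0$ depends only on $(M,g)$.
\end{lemma}

\begin{proof}
Let $B'=B_{sr}(x)$ and $A=2\Vol B/\Vol B'$, and set
\[
 W=\epsilon r^{-2}(A\mathbf 1_{B'}-\mathbf 1_B),
\]
with small constants $s,\epsilon$ chosen below. Then $\int W=\epsilon r^{-2}\Vol B$.

For a smooth $\phi$, write $\phi=f+\psi$ in $B$, where $f$ is harmonic and $\psi$ vanishes on $\partial B$. Let $T\phi$ be the Lipschitz function equal to $f$ in $B$ and to $\phi$ elsewhere. Since $V=0$ in $B$,
\[
 Q_{V+W}(\phi)=Q_V(T\phi)+\int_B|d\psi|^2-\int W\phi^2 .
\]
Suppose that $f(x)=0$. The interior gradient estimate for harmonic functions gives
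\[
 2A\int_{B'}f^2\leq Cs^2\int_Bf^2\leq\frac12\int_Bf^2
\]
once $s$ is fixed small enough. Since $\frac12f^2-\psi^2\leq\phi^2\leq2f^2+2\psi^2$, we obtain
\[
 \int W\phi^2\leq\epsilon r^{-2}(2A+1)\int_B\psi^2\leq\int_B|d\psi|^2
\]
for small $\epsilon$, by the Poincar\'e inequality. Thus $Q_{V+W}\geq Q_V\circ T$ on the hyperplane $\{f(x)=0\}$.
\end{proof}

\begin{proposition}\label{prop:gap}
For all $k\geq1$, one has $\V_k-\V_{k-1}\geq ch^{m-2}$.
\end{proposition}

\begin{proof}
Let $V\geq0$ have index at most $k-1$, and let $r=\kappa h$ with $\kappa\leq r_0$. By Fubini's theorem and \eqref{eq:growth}, some ball $B$ of radius $r$ satisfies
\[
 \int_BV\leq Cr^m\V_{k-1}\leq C\kappa^2r^{m-2}.
\]
Fix $\kappa$ so that $C\kappa^2\leq c_0/2$. The potential $V\mathbf 1_{M\setminus B}+W$ has index at most $k$ by Lemma~\ref{lem:insert}. Lemma~\ref{lem:signed} gives $\V_k\geq\int V+\frac12c_0r^{m-2}$. Take the supremum over $V$.
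\end{proof}

\subsection{Cutting out an open set}

From now on, $u$ is a $k$-maximizer and $V=|du|^2$.

\begin{proposition}\label{prop:cut}
Let $\Omega\subset M$ be open, $j=\ind(V,\Omega)$, and $t>0$. Then
\begin{equation}\label{eq:key}
 cjh^{m-2}\leq\V_k-\V_{k-j}\leq C\int_{\Omega^t}(t^{-2}+V).
\end{equation}
\end{proposition}

\begin{proof}
The first inequality follows by summing Proposition~\ref{prop:gap}, since $i^{2/m-1}\geq h^{m-2}$ for $i\leq k$. For the second, choose a smooth $\chi\colon M\to[0,1]$ that vanishes on $\Omega$, equals $1$ outside $\Omega^t$, and satisfies $|d\chi|\leq C/t$. By \eqref{eq:cut} and \eqref{eq:add}, $\ind V_\chi\leq k-j$. Hence
\[
 \V_{k-j}\geq\int V_\chi\geq\V_k-\int_{\Omega^t}(V+Ct^{-2}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:gap}}

If $\ind u<k$, then $\V_k\leq\V_{k-1}$, contrary to Proposition~\ref{prop:gap}. So $\ind u=k$.

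Call $r$ a \emph{stable radius} if $u$ is stable in all balls of radius $r$. By \eqref{eq:key},
\[
 \ind(V,B_{2r}(x))\leq Ch^{2-m}\Big(r^{m-2}+\int_{B_{3r}(x)}V\Big).
\]
Since $V\in L^1$, the right-hand side tends to zero with $r$, uniformly in $x$. So all sufficiently small radii are stable.

Now let $r\leq r_0$ be a stable radius. Testing stability with a cutoff function gives $\int_{B_{r/2}(y)}V\leq Cr^{m-2}$ for all $y$. The ball $B_{3r}(x)$ is covered by a bounded number of balls of radius $r/2$, so
\[
 \ind(V,B_{2r}(x))\leq C(r/h)^{m-2}.
\]
Thus there is a constant $c_1\in(0,r_0]$ such that $2r$ is stable whenever $r\leq c_1h$ is stable. By repeated doubling, $c_1h$ is a stable radius. Together with (H1), this proves Theorem~\ref{thm:main}(i).

We record two consequences. For $0<t\leq h$, stability and a covering give $\int_{B_t(x)}V\leq Ct^{m-2}$. Integrating over $x\in A^t$, we get, for every Borel set $A$,
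\begin{equation}\label{eq:mass}
 \int_AV\leq Ct^{-2}\Vol(A^t),\qquad 0<t\leq h .
\end{equation}
Inserting this into \eqref{eq:key} yields, for every open set $\Omega$,
\begin{equation}\label{eq:indexvol}
 \ind(V,\Omega)\leq Ch^{2-m}t^{-2}\Vol(\Omega^{2t}),\qquad 0<t\leq h .
\end{equation}

It remains to prove the upper bound in Theorem~\ref{thm:gap}, and we may assume that $k$ is large. If $r\leq r_0$ is a stable radius, covering $M$ by balls of radius $r/2$ gives $\V_k\leq Cr^{-2}$. By \eqref{eq:growth}, there is a constant $L$ such that $u$ is unstable in some ball $\Omega$ of radius $Lh$. Then \eqref{eq:key} and \eqref{eq:mass} with $t=h$ give $\V_k-\V_{k-1}\leq Ch^{m-2}$. \qed

\section{Regularity independent of the target}

Define the \emph{regularity scale} of $u$ by
\[
 \rho(x)=\sup\{t\leq c_1h:\ u\text{ is smooth and }|du|\leq1/t\text{ in }B_t(x)\},
\]
with $\rho=0$ on $\Sigma$. It is $1$-Lipschitz, and $|du|\leq1/\rho$. Set $Z_t=\{\rho<t\}$.

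\subsection{Blow-ups and proof of Theorem~\ref{thm:main}(ii)}

Let $u_i$ be $k_i$-maximizers, each written in some normal chart. Let $x_i\to0$ in $\R^m$ and $r_i/h_i\to0$, and put $v_i(z)=u_i(x_i+r_iz)$. The rescaled metrics converge locally smoothly to the Euclidean one. By Theorem~\ref{thm:main}(i), on any fixed ball the maps $v_i$ are eventually stable and have bounded energy. The following lemma is a variant of \cite[Lemma~5.13]{Vin25}.

\begin{lemma}\label{lem:blow}
After passing to a subsequence and composing with linear isometries of $\ell^2$, the maps $v_i$ converge strongly in $H^1_{loc}(\R^m,\ell^2)$ to a stable harmonic map $v\colon\R^m\to\Sph^\infty$. If $\rho_i(x_i)/r_i\to0$, then $v$ is singular at $0$.
\end{lemma}

\begin{proof}
Enumerate the dyadic cubes of $\R^m$ as $D_1,D_2,\dots$ By the Gram--Schmidt process, we may assume that $\int_{D_l}v_i\in\R^l\subset\ell^2$ for $l\leq l_i$, where $l_i\to\infty$. Along a subsequence, each of these integrals converges. The Poincar\'e inequality on small cubes then shows that $v_i$ converges in $L^2_{loc}$ to a map $v$ with $|v|=1$. The convergence is also weak in $H^1_{loc}$.

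Let $w_i=v_i-v$, so that $2v_i\cdot w_i=|w_i|^2$, and let $\zeta\in C_0^\infty(\R^m)$. Test the harmonic map equation with $\zeta^2w_i$, and the stability inequality with the components of $\zeta w_i$. This gives
\begin{align*}
 \int\zeta^2|dw_i|^2&=\int\zeta^2\langle dv_i,dw_i\rangle+o(1)\\
 &=\frac12\int|dv_i|^2\zeta^2|w_i|^2+o(1)\leq\frac12\int\zeta^2|dw_i|^2+o(1).
\end{align*}
Hence the convergence is strong, and both the equation and stability pass to the limit.

If $v$ is smooth near $0$, its scaled energy on some small ball around $0$ is less than $\epsilon_0/2$. By strong convergence and (H2), $\rho_i(x_i)/r_i$ stays bounded away from zero.
\end{proof}

Let $m\leq6$, and suppose that $\rho_i(x_i)/h_i\to0$ along some sequence of maximizers and points. Center the charts at these points, and choose $r_i$ with $\rho_i(x_i)\ll r_i\ll h_i$. The limit $v$ is singular, contrary to (H1). Thus $\rho\geq ch$, which proves Theorem~\ref{thm:main}(ii). \qed

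\subsection{Almost homogeneous points}

In the rest of this section, $m\geq7$ and $q=m-7$. We follow the scheme of \cite{NV17}, with the covering argument organized as in \cite{DMSV18}.

For $r<c_1h$, put
\[
 \theta(y,r)=e^{br^2}r^{2-m}\int\Big(1-\frac{\dist(y,\cdot)^2}{r^2}\Big)_+|du|^2,
 \qquad X_y=\tfrac12\nabla\dist(y,\cdot)^2 .
\]
Then $0\leq\theta\leq\Lambda$ for a constant $\Lambda$. Apply stationarity to the vector field $(1-\dist(y,\cdot)^2/r^2)_+X_y$, and use $\nabla X_y=\mathrm{Id}+O(r^2)$. For a suitable constant $b$, this gives the monotonicity formula
\begin{equation}\label{eq:mono}
 \partial_r\theta(y,r)\geq4r^{-m-1}\int_{B_r(y)}|du(X_y)|^2 .
\end{equation}
On $\R^m$ it holds with $b=0$.

We work in an arbitrary normal chart. Planes, diameters, Lebesgue measure $|\cdot|$ and the balls $\B_r$ refer to the Euclidean metric of the chart. We call a set \emph{$s$-thin} if it lies in the $s$-neighborhood of an affine $(q-1)$-plane. For $q=0$, this means that the set is empty.

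\begin{lemma}\label{lem:split}
Consider a point $x\in Z_t$ and a radius $r$ such that
\begin{equation}\label{eq:range}
 |x|\leq\eta,\qquad t/\eta\leq r\leq\eta h .
\end{equation}
\begin{enumerate}
\item[(a)] There is $\eta_0>0$ such that, if \eqref{eq:range} holds with $\eta=\eta_0$, then for all orthonormal vectors $e_0,\dots,e_q$,
\[
 \sum_{a=0}^q\int_{\B_r(x)}|du(e_a)|^2\geq\eta_0r^{m-2}.
\]
\item[(b)] Let $0<\epsilon<1/10$ and $\delta>0$. For all sufficiently small $\eta$, depending on $\epsilon$ and $\delta$, the following holds. If \eqref{eq:range} is satisfied, $E\in\R$, and the set
\[
 F=\{y\in\B_r(x):\ E-\eta\leq\theta(y,\epsilon r)\leq\theta(y,8r)\leq E\}
\]
is not $\epsilon r$-thin, then $\theta(x,r/10)\geq E-\delta$.
\end{enumerate}
All constants are independent of $k$, $u$, $t$ and the chart.
\end{lemma}

\begin{proof}
If either statement fails along a sequence with $\eta\to0$, Lemma~\ref{lem:blow} gives a stable harmonic map $v$ on $\R^m$ that is singular at $0$. By (H1), its singular set has dimension at most $q$.

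In case (a), $v$ is invariant in $\B_1(0)$ under translations in $q+1$ independent directions. Its singular set then has dimension at least $q+1$, a contradiction.

In case (b), choose $q+1$ points of $F$, each at distance at least $\epsilon r$ from the affine span of the preceding ones. After rescaling, they converge along a subsequence to points $y_0,\dots,y_q\in\overline{\B_1(0)}$ that span a $q$-plane $L$. The numbers $E$ are bounded, so we may assume that they converge, and we keep the letter $E$ for the limit. Then $\theta_v(y_a,s)=E$ for $\epsilon\leq s\leq8$. By \eqref{eq:mono}, $dv_z(z-y_a)=0$ for almost every $z\in\B_7(0)$ and every $a$. So in this ball $v$ is invariant under translations along $L$ and under dilations centered at $y_0$.

If $0\notin L$, the singular set contains an open subset of the $(q+1)$-plane through $L$ and $0$, which is impossible. Hence $0\in L$, and $\theta_v(0,1/10)=\theta_v(y_0,1/10)=E$. This contradicts the inequality $\theta_v(0,1/10)\leq E-\delta$ inherited from the sequence.
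\end{proof}

\begin{lemma}\label{lem:pack}
There are $\delta,\eta_1,C_0>0$ with the following property. Let $R\leq\eta_1h$, and let $\B_{s_i}(x_i)$ be finitely many disjoint balls with $x_i\in Z_t$, $|x_i|\leq\eta_1$ and $|x_i-x_j|\leq R$. Suppose that
\[
 t/\eta_0\leq s_i\leq R,\qquad\theta(x_i,100R)-\theta(x_i,s_i)\leq\delta .
\]
Then $\sum s_i^q\leq C_0R^q$.
\end{lemma}

\begin{proof}
The constant $\delta$ is fixed below. We then take $\eta_1$ so small that $4\eta_1\leq\eta_0$, $100\eta_1<c_1$ and $\eta_1^2\leq\delta$. Put
\[
 \sigma=\sum_is_i^q\delta_{x_i},\qquad w_i(s)=\theta(x_i,8s)-\theta(x_i,4s)+s^2 .
\]
We claim that, for every center $x$ and every $s\leq4R$,
\begin{equation}\label{eq:beta}
 \beta(x,s)^2\leq Cs^{-q}\sum_{x_i\in\B_s(x),\ s_i\leq s}s_i^q\,w_i(s).
\end{equation}
The left-hand side vanishes unless $\B_s(x)$ contains at least two centers. In that case, disjointness gives $s_i\leq s$ for all centers in $\B_s(x)$, and Lemma~\ref{lem:split}(a) applies to this ball.

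Let $\bar y$ be the barycenter of $\sigma|_{\B_s(x)}$. Let $\gamma_0\geq\dots\geq\gamma_{m-1}$ be the eigenvalues of the matrix $\int_{\B_s(x)}(y-\bar y)\otimes(y-\bar y)\,d\sigma$, with orthonormal eigenvectors $e_a$. Then $s^{q+2}\beta(x,s)^2\leq m\gamma_q$, and for almost every $z$,
\[
 \gamma_q\sum_{a=0}^q|du_z(e_a)|^2\leq\int_{\B_s(x)}|du_z(z-y)|^2\,d\sigma(y).
\]
Integrate over $z\in\B_s(x)$. The left-hand side becomes at least $\gamma_q\eta_0s^{m-2}$. Since $X_y(z)=z-y+O(s^2)$, formulas \eqref{eq:mono} and \eqref{eq:mass} give
\[
 \int_{\B_s(x)}|du_z(z-x_i)|^2\,dz\leq Cs^mw_i(s)\qquad\text{for }x_i\in\B_s(x).
\]
This proves \eqref{eq:beta}.

Let $q=0$, and suppose that there are at least two balls. Discard all but two of them, and take $s=2|x_1-x_2|$. Then \eqref{eq:beta} gives $1/8\leq C\delta$, which is false for small $\delta$. So there is at most one ball.

Let $q\geq1$. Denote by $A$ the least number $A\geq1$ such that $\sigma(\B_r(x))\leq Ar^q$ for all balls containing at least two centers. It is finite, and $\sigma(\B_s(x_i))\leq As^q$ whenever $s\geq s_i$. By monotonicity,
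\[
 \int_{s_i}^{4R}w_i(s)\frac{ds}s\leq C\delta .
\]
For any ball $\B_r(x)$ with $r\leq4R$, inequality \eqref{eq:beta} and Fubini's theorem therefore give
\[
 \int_{\B_r(x)}\int_0^r\beta(y,s)^2\frac{ds}s\,d\sigma(y)\leq CA\delta\,\sigma(\B_{2r}(x)).
\]
The left-hand side is zero unless $\B_{2r}(x)$ contains two centers, so it is always at most $CA^2\delta r^q$.

Now let $\B_r(x)$ contain two centers, with $r\leq2R$. The balls $\B_{s_i/2}(x_i)$ with $x_i\in\B_r(x)$ lie in $\B_{2r}(x)$. Applying Theorem~\ref{thm:reif} to them after rescaling, we obtain
\[
 \sigma(\B_r(x))\leq C\max\{1,A\delta^{1/2}\}\,r^q .
\]
This also holds for $r>2R$, since $\sigma$ is supported in $\B_{2R}(x_1)$. Thus $A\leq C\max\{1,A\delta^{1/2}\}$. For small $\delta$ it follows that $A\leq C$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(iii)}

\begin{proposition}\label{prop:vol}
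For every ball $B$ of radius $r\geq h$ and every $t>0$,
\[
 \Vol(Z_t\cap B)\leq C(t/h)^7r^m .
\]
\end{proposition}

\begin{proof}
Take $\delta$ and $\eta_1$ from Lemma~\ref{lem:pack}. Let $\epsilon$ be a small constant fixed below, and let $\eta\leq\min\{\eta_1,\eta_0/5\}$ be as in Lemma~\ref{lem:split}(b). By covering, it suffices to show in each normal chart that the set $Z=Z_t\cap\B_{\eta h/2}(0)$ satisfies $|Z|\leq Ct^7h^q$. Put $\tau=t/\eta$.

Call a pair $(S,R)$ \emph{$E$-admissible} if $0<R\leq\eta h$, $S\subset Z$ is a Borel set of diameter at most $R$, and $\theta(\cdot,100R)\leq E$ on $S$. Let $f(E)$ be the supremum of $|S|/R^q$ over such pairs. It is finite, and it vanishes for $E<0$. We will prove that
\begin{equation}\label{eq:rec}
 f(E)\leq C\tau^7+C_2\epsilon f(E)+C_\epsilon f(E-\eta),
\end{equation}
with $C_2$ independent of $\epsilon$. Fixing $\epsilon$ with $C_2\epsilon\leq1/2$ and iterating a bounded number of times, we then get $f(\Lambda)\leq Ct^7$. This is the desired bound, since $(Z,\eta h)$ is $\Lambda$-admissible.

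Let $(S,R)$ be $E$-admissible. If $R\leq2\tau$, then $|S|\leq C\tau^7R^q$. Suppose that $R>2\tau$. For $x\in S$, put
\[
 F(x,s)=\{y\in S\cap\B_s(x):\ \theta(y,\epsilon s)\geq E-\eta\}.
\]
Let $s(x)$ be the largest $s\in\{R,R/2,R/4,\dots\}$ such that either $s\leq2\tau$ or $F(x,s)$ is $\epsilon s$-thin. Then $s(x)>\tau$. If $s(x)<R$, Lemma~\ref{lem:split}(b) with $r=2s(x)$ gives
\[
 \theta(x,s(x)/5)\geq E-\delta .
\]
By Vitali's lemma, $S$ is covered by finitely many balls $\B_{s_i}(x_i)$, with $x_i\in S$ and $s_i=s(x_i)$, such that the balls $\B_{s_i/5}(x_i)$ are disjoint. Only a bounded number of them have $s_i=R$, and Lemma~\ref{lem:pack} applies to the other balls $\B_{s_i/5}(x_i)$. Hence
\[
 \sum_is_i^q\leq C_1R^q ,
\]
with $C_1$ independent of $\epsilon$.

A ball with $s_i\leq2\tau$ has measure at most $C\tau^7s_i^q$. In any other ball, $F(x_i,s_i)$ is $\epsilon s_i$-thin. It is therefore a union of at most $C\epsilon^{1-q}$ sets of diameter at most $\epsilon s_i$, and it is empty if $q=0$. These sets are $E$-admissible with radius $\epsilon s_i$, so
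\[
 |F(x_i,s_i)|\leq C\epsilon s_i^qf(E).
\]
The rest of $S\cap\B_{s_i}(x_i)$ is a union of at most $C_\epsilon$ sets that are $(E-\eta)$-admissible with radius $\epsilon s_i/100$. Its measure is at most $C_\epsilon s_i^qf(E-\eta)$. Summing over $i$ proves \eqref{eq:rec}.
\end{proof}

Since $\{|du|>\lambda/h\}\subset Z_{h/\lambda}$, the proposition gives the weak $L^7$ estimate. Since $\Sigma^t\subset Z_t$, a maximal $2t$-separated subset of $\Sigma\cap B$ has at most $Ct^{-q}h^{-7}r^m$ points for $t\leq h$. This gives the bound on $\mathcal H^q(\Sigma\cap B)$.

Finally, blow-ups of $u$ converge strongly. By Lemma~\ref{lem:split}(a), no tangent map at a point of $\Sigma$ is invariant under translations in $q+1$ independent directions. For a stationary harmonic map into a compact manifold, the set of points with this property is $q$-rectifiable \cite[Theorem~1.5]{NV17}. \qed

\section{Dimension of the target sphere}

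In this section we prove Theorem~\ref{thm:main}(iv). The form $Q_V$ extends continuously to $H^1(M)$ \cite[Proposition~2.6]{Vin25}. Let $\mathcal K$ be its kernel, so that $\nul u=\dim\mathcal K$.

\subsection{The case \texorpdfstring{$m\leq6$}{m at most 6}}

By Theorem~\ref{thm:main}(ii), $V\leq Ch^{-2}$. Hence $\int|d\phi|^2\leq Ch^{-2}\int\phi^2$ on $\mathcal K$. The min-max principle and Weyl's law for $\Delta$ give $\dim\mathcal K\leq Ch^{-m}=Ck$.

Let $m=3$. On a closed manifold, a nonzero solution of $\Delta\phi=V\phi$ vanishes to order at most $C(1+\|V\|_\infty^{2/3})$ at every point \cite[Theorem~1.1]{Bak11}. In our case this order is at most $L=Ck^{4/9}$. Fix a point, and filter $\mathcal K$ by the order of vanishing there. In normal coordinates, the leading Taylor term of a solution is a homogeneous harmonic polynomial. Therefore
\[
 \dim\mathcal K\leq\sum_{0\leq l\leq L}(2l+1)\leq Ck^{8/9}.
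\]

\subsection{The case \texorpdfstring{$m\geq7$}{m at least 7}}

Here $V$ may be unbounded. We first show that the region where it is large is stable as a whole.

\begin{lemma}\label{lem:tube}
Let $t=\kappa h$ if $m=7$, and $t=\kappa hk^{-1/5}$ if $m\geq8$. If the constant $\kappa$ is small enough, then $\ind(V,Z_{4t})=0$.
\end{lemma}

\begin{proof}
Let $m\geq8$. Since $(Z_{4t})^{2t}\subset Z_{6t}$, inequality \eqref{eq:indexvol} and Proposition~\ref{prop:vol} give
\[
 \ind(V,Z_{4t})\leq Ch^{2-m}t^{-2}(t/h)^7=Ck(t/h)^5=C\kappa^5<1 .
\]

Let $m=7$ and $x\in Z_{4t}$. Suppose that the connected component of $x$ in $Z_{4t}$ is not contained in $B_{c_1h/2}(x)$. Then $Z_{5t}\cap B_h(x)$ contains $ch/t$ disjoint balls of radius $t$, so its volume is at least $cht^6$. By Proposition~\ref{prop:vol}, this volume is at most $Ct^7$, a contradiction for small $\kappa$. Thus each component of $Z_{4t}$ lies in a ball in which $u$ is stable.
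\end{proof}

Let $G=\{\rho\geq2t\}$. Choose a Lipschitz function $\vartheta$ with $|d\vartheta|\leq C/t$ that equals $0$ where $\rho\leq2t$ and $\pi/2$ where $\rho\geq3t$. For Lipschitz $\phi$,
\[
 Q_V(\phi)=Q_V(\phi\cos\vartheta)+Q_V(\phi\sin\vartheta)-\int|d\vartheta|^2\phi^2 .
\]
The first term on the right is nonnegative by Lemma~\ref{lem:tube}. Since $V\leq\rho^{-2}$, we obtain
\[
 Q_V(\phi)+\int P\phi^2\geq0,\qquad P=C_3\rho^{-2}\mathbf 1_G .
\]

For $N>0$, put $V_N=\min\{V,N\}$. Let $w>0$ be the first eigenfunction of $\Delta-V_N+P$ on $M$, with eigenvalue $\lambda$. We have just seen that $\lambda\geq0$. Testing with a constant and using Proposition~\ref{prop:vol}, we also get $\lambda\leq C\int\rho^{-2}\leq Ch^{-2}$. Hence
\[
 |V_N-P+\lambda|\leq C\rho(x)^{-2}\quad\text{in }B_{\rho(x)/2}(x),\qquad x\in G .
\]
By the Harnack inequality, $\sup w\leq C\inf w$ on $B_{\rho(x)/4}(x)$, with $C$ independent of $N$. Moreover, the ground state representation gives
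\begin{equation}\label{eq:ground}
 \int w^2|d(\phi/w)|^2\leq Q_{V_N}(\phi)+\int P\phi^2,\qquad\phi\in H^1(M).
\end{equation}

Let $\epsilon\leq1/10$, and choose a maximal family of points $x_1,\dots,x_J\in G$ such that the balls $B_{\epsilon\rho(x_i)/5}(x_i)$ are disjoint. As $\rho$ is $1$-Lipschitz, the balls $B_i=B_{\epsilon\rho(x_i)}(x_i)$ cover $G$, with overlap bounded independently of $\epsilon$. Suppose that
\begin{equation}\label{eq:cond}
 \int_{B_i}\phi/w=0,\qquad i=1,\dots,J .
\end{equation}
The Poincar\'e and Harnack inequalities on each $B_i$, together with \eqref{eq:ground}, yield
\[
 \int_G\rho^{-2}\phi^2\leq C\epsilon^2\Big(Q_{V_N}(\phi)+C_3\int_G\rho^{-2}\phi^2\Big).
\]
We fix $\epsilon$ small enough, depending only on $(M,g)$, so that \eqref{eq:cond} implies
\begin{equation}\label{eq:coercive}
 \int_G\rho^{-2}\phi^2\leq Q_{V_N}(\phi).
\end{equation}

We claim that $\dim\mathcal K\leq J$. Otherwise, take a subspace $F\subset\mathcal K$ of dimension $J+1$. For each $N$, it contains a function $\phi_N$ of unit $L^2$ norm that satisfies \eqref{eq:cond}. Since $F$ is finite-dimensional,
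\[
 Q_{V_N}(\phi_N)=\int(V-V_N)\phi_N^2\to0\qquad\text{as }N\to\infty .
\]
By \eqref{eq:coercive}, a subsequential limit $\phi\in F\setminus\{0\}$ vanishes on $G$. The set $G$ has nonempty interior, because $Z_{4t}$ is stable and $M$ is not. The set $M\setminus\Sigma$ is connected by (H1), and $V$ is smooth there. Unique continuation gives $\phi=0$, a contradiction.

It remains to count the balls. By disjointness, $J\leq C\int_{\{\rho\geq t\}}\rho^{-m}$. For $m=7$, this is at most $Ct^{-7}\leq Ck$. For $m\geq8$, we sum Proposition~\ref{prop:vol} over dyadic values of $\rho$ and obtain
\[
 J\leq Ch^{-7}t^{7-m}=Ck(h/t)^{m-7}\leq Ck^{(m-2)/5}.
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Distribution of energy}

\subsection{Potentials on cubes}

The \emph{Neumann index} of a potential $W$ on a cube $K$ is the index of the form $\int_K(|d\phi|^2-W\phi^2)$ on all Lipschitz functions on $K$. Let $\nu_j(K)$ be the supremum of $\int_KW$ over potentials of Neumann index at most $j$. Write $\nu_j$ for its value on the Euclidean unit cube.

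The sequence $\nu_j$ is nondecreasing, with $\nu_0=0$ and $\nu_1>0$. Lemma~\ref{lem:signed} and \eqref{eq:growth} on the flat torus give $\nu_j\leq Cj^{2/m}$. Dividing the cube into $l^m$ equal cubes, and using scaling and \eqref{eq:sub}, we get $\nu_{jl^m}\geq l^2\nu_j$. It follows that
\begin{equation}\label{eq:am}
 a_m:=\sup_{j\geq1}\frac{\nu_j}{j^{2/m}}=\lim_{j\to\infty}\frac{\nu_j}{j^{2/m}}\in(0,\infty).
\end{equation}

A \emph{cube of side $r$} in $M$ is the image of $(-r/2,r/2)^m$ under a normal chart, where $r$ is small. On such a cube $K$, the Dirichlet integrals of $g$ and of the Euclidean metric agree up to a factor $1+O(r^2)$. Transplanting the measures $W\,dv$ and multiplying them by such a factor, we find, uniformly in $j$,
\begin{equation}\label{eq:nuK}
 \nu_j(K)=(1+O(r^2))\,r^{m-2}\nu_j .
\end{equation}

Let $V=|du|^2$ and $r\geq h$. Choose $\chi\in C_0^\infty(K)$ with $0\leq\chi\leq1$ and $|d\chi|\leq C/h$, equal to $1$ on $K\setminus(\partial K)^h$. By \eqref{eq:cut}, $V_\chi$ has Neumann index at most $\ind(V,K)$ on $K$. Using \eqref{eq:mass} near $\partial K$, we obtain
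\begin{equation}\label{eq:upper}
 \int_KV\leq(1+Cr^2)\,a_mr^{m-2}\ind(V,K)^{2/m}+Cr^{m-1}/h .
\end{equation}

\begin{lemma}\label{lem:weyl}
As $k\to\infty$, $\V_k=(a_m+o(1))\,k^{2/m}(\Vol M)^{1-2/m}$.
\end{lemma}

\begin{proof}
By the Vitali covering theorem, there are finitely many disjoint cubes $K_i$ of sides $r_i\leq\epsilon$ such that the closed set $A=M\setminus\bigcup K_i$ has volume at most $\epsilon$. Then $v:=\sum r_i^m=\Vol M+O(\epsilon)$.

Put $j_i=\lfloor kr_i^m/v\rfloor$. Potentials of Neumann index at most $j_i$ on the cubes $K_i$, extended by zero, add up to a potential of index at most $k$. So $\V_k\geq\sum\nu_{j_i}(K_i)$, and \eqref{eq:am} and \eqref{eq:nuK} give
\[
 \liminf_{k\to\infty}k^{-2/m}\V_k\geq(1-C\epsilon)a_mv^{1-2/m}.
\]

Conversely, for a $k$-maximizer we have $\sum\ind(V,K_i)\leq k$. Sum \eqref{eq:upper} over $i$, use H\"older's inequality, and bound $\int_AV$ by \eqref{eq:mass} with $t=h$. This gives
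\[
 \limsup_{k\to\infty}k^{-2/m}\V_k\leq(1+C\epsilon)a_mv^{1-2/m}+C\epsilon .
\]
Let $\epsilon\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:equi}}

We omit the index $i$ of the sequence. We may assume that the radius $R$ is at most $2\operatorname{diam}M$. Put $r=\sqrt{Rh}$, so that $r\to0$, $r/h\to\infty$ and $r/R\to0$.

\emph{Step 1. Any two cubes of side $r$ carry the same energy up to $o(r^mh^{-2})$.}
By comparing both cubes with a third one, it suffices to consider an arbitrary sequence of pairs $K_1,K_2$ with disjoint closures. Set
\[
 e_l=\int_{K_l}V,\qquad j_l=\ind(V,K_l),\qquad j=\lfloor(j_1+j_2)/2\rfloor .
\]
Choose a smooth $\chi\colon M\to[0,1]$ that vanishes on $K_1\cup K_2$, equals $1$ outside $(K_1\cup K_2)^h$, and satisfies $|d\chi|\leq C/h$. Let $W_l$ be any potential on $K_l$ of Neumann index at most $j$, extended by zero. By \eqref{eq:cut},
\[
 Q_{V_\chi+W_1+W_2}(\phi)\geq Q_V(\chi\phi)+\sum_{l=1}^2\int_{K_l}\big(|d\phi|^2-W_l\phi^2\big).
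\]
By \eqref{eq:sub} and \eqref{eq:add}, the new potential has index at most $(k-j_1-j_2)+2j\leq k$. Its integral is therefore at most $\V_k$. Using \eqref{eq:mass} near the boundaries of the cubes, we get
\begin{equation}\label{eq:lower}
 e_1+e_2\geq\nu_j(K_1)+\nu_j(K_2)-Cr^{m-1}/h .
\end{equation}

By \eqref{eq:mass} and \eqref{eq:indexvol} with $t=h$, we may pass to a subsequence along which
\[
 j_l(h/r)^m\to\sigma_l<\infty,\qquad e_lh^2r^{-m}\to\tau_l<\infty .
\]
In the limit, \eqref{eq:upper} and \eqref{eq:lower} become
\[
 \tau_l\leq a_m\sigma_l^{2/m},\qquad \tau_1+\tau_2\geq2a_m\Big(\frac{\sigma_1+\sigma_2}2\Big)^{2/m}.
\]
Since $m\geq3$, the function $\sigma\mapsto\sigma^{2/m}$ is strictly concave. Hence $\sigma_1=\sigma_2$ and $\tau_1=\tau_2$, as claimed.

\emph{Step 2. Passing to balls.}
Let $\bar V(x)$ be the mean of $r^{-m}\int_KV$ over all cubes $K$ of side $r$ centered at $x$, that is, over all orthonormal frames at $x$. Then
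\[
 \bar V(x)=\int p(x,y)V(y)\,dy .
\]
The kernel $p\geq0$ depends only on $\dist(x,y)$, vanishes for $\dist(x,y)\geq\sqrt m\,r$, and has integral $1+O(r^2)$ in each variable. So $\int\bar V=(1+o(1))\V_k$. By Step 1, the oscillation of $\bar V$ is $o(h^{-2})$. Lemma~\ref{lem:weyl} now gives
\[
 \bar V=(a_m+o(1))\,(k/\Vol M)^{2/m}\qquad\text{uniformly on }M .
\]
Finally,
\[
 (1-o(1))\int_{B_{R-\sqrt m\,r}(x)}\bar V\leq\int_{B_R(x)}V\leq(1+o(1))\int_{B_{R+\sqrt m\,r}(x)}\bar V .
\]
Since $r/R\to0$, the Bishop--Gromov inequality shows that the ratios of the volumes of these three balls tend to $1$. This proves the theorem. \qed

\begin{remark}\label{rem:unstable}
If $u$ is stable in $B_{2Lh}(x)$ and $2Lh\leq r_0$, then the mean of $|du|^2$ over $B_{Lh}(x)$ is at most $C(Lh)^{-2}$. By Theorem~\ref{thm:equi}, this is impossible when $L$ is a large constant and $k$ is large. So for large $k$, the radius of the largest stable ball centered at $x$ is comparable to $k^{-1/m}$ at every point $x\in M$.
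\end{remark}

\end{document}
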